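\documentclass{amsart}
\usepackage{amssymb}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\S{\mathbb S^2}
\def\eps{\varepsilon}
\def\V{\mathcal V}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}
\title[Blow--up under monotone damping]{On the blow--up of smooth solutions of the wave equation with monotone damping in dimension three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the regularity of solutions of
$$
\begin{cases}
u_{tt}-\Delta u+g(u_t)=0 &\text{in $(0,\infty)\times\Omega$,}\\
u=0 &\text{on $(0,\infty)\times\partial\Omega$,}\\
u(0)=u_0,\quad u_t(0)=u_1 &\text{in $\Omega$,}
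\end{cases}
$$
where $\Omega\subseteq\R^N$, $N\ge3$, and $g$ is smooth and increasing. We prove that monotone damping does not preserve smoothness. Any such damping, be it a power, linear or bounded, can be modified on a set of arbitrarily small measure, remaining smooth and increasing, so that for some $u_0,u_1\in C^\infty_c(\Omega)$ the velocity becomes unbounded in finite time.
\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{The regularity problem and earlier work}
We consider
\begin{equation}\label{P}
\begin{cases}
u_{tt}-\Delta u+g(u_t)=0 &\text{in $(0,\infty)\times\Omega$,}\\
u=0 &\text{on $(0,\infty)\times\partial\Omega$,}\\
u(0)=u_0,\quad u_t(0)=u_1 &\text{in $\Omega$,}
\end{cases}
\end{equation}
where $\Omega$ is $\R^N$ or a smooth bounded domain of it, and $g$ is continuous and nondecreasing with $g(0)=0$. The usual models are the friction law $|v|^{p-1}v$ and saturated feedbacks such as $\arctan v$.

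By the monotonicity method of Lions and Strauss \cite{LS} (see \cite{Br,Ha87} for general $g$), for $u_0,u_1\in C_c^\infty(\Omega)$ problem \eqref{P} has a unique global \emph{strong solution}, with
\begin{equation}\label{strong}
(u,u_t,u_{tt})\in L^\infty_{\rm loc}\big([0,\infty);H^2(\Omega)\times H^1_0(\Omega)\times L^2(\Omega)\big).
\end{equation}
No growth condition is needed, because the first derivatives of $u$ solve a linear wave equation with the nonnegative damping coefficient $g'(u_t)$. A second differentiation destroys this structure. It has remained open whether a smooth monotone damping also propagates higher regularity. The question is raised in \cite{TUY,WY}, where the power law is the model.

The results in this direction are positive. When $N=1$ the velocity is bounded by \eqref{strong}, and Haraux \cite{Ha09} found a maximum principle for its derivatives. When $N=3$ the powers $p<3$ are subcritical with respect to \eqref{strong}. For radial data, global regularity was proved by Todorova, U\u{g}urlu and Yordanov \cite{TUY} when $p=3$ and by Wakasa and Yordanov \cite{WY} when $p\ge3$. Nonlinear damping can also absorb focusing pulses \cite{CR} and weaken singularities which pass through a focus \cite{JMR}.

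We show here that, for the class of smooth increasing dampings, the answer is negative in every dimension $N\ge3$.

\subsection{Assumptions and main results}
We fix a reference damping $g_0$ and a set $\mathcal O$ in which it may be modified, and we assume:
\begin{enumerate}
\item[(I)] $g_0\in C^\infty(\R)$, $g_0(0)=0$ and $g_0'\ge0$;
\item[(II)] $\mathcal O\subset\R$ is open, unbounded from above and from below, and $g_0'>0$ in $\mathcal O$.
\end{enumerate}

\begin{thm}[\bf Blow--up of the velocity]\label{main}
Let (I--II) hold and $N\ge3$. Let $x_0\in\Omega$, $0<T<\operatorname{dist}(x_0,\partial\Omega)$ and $\eps>0$. There are $g\in C^\infty(\R)$ and $u_0,u_1\in C_c^\infty(\Omega)$ such that:
\begin{enumerate}
\item[(i)] $g(0)=0$, $g=g_0$ outside $\mathcal O$, $g'>0$ in $\mathcal O$, and $|g-g_0|\le\eps$ in $\R$;
\item[(ii)] the strong solution of \eqref{P} is $C^\infty$ in $\{0\le t<T,\ |x-x_0|\le T-t\}$, and
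$$
\varlimsup_{t\to T^-}u_t(t,x_0)=+\infty,\qquad \varliminf_{t\to T^-}u_t(t,x_0)=-\infty .
$$
\end{enumerate}
\end{thm}

\begin{cor}[\bf Loss of Sobolev regularity]\label{cor}
Let $N\ge3$ and $\eps>0$. Each of the following classes contains a smooth strictly increasing $g$ for which \eqref{P}, with suitable data in $C_c^\infty(\Omega)$, has no solution with $(u,u_t)\in C([0,\infty);H^k\times H^{k-1})$ for any $k>1+N/2$:
\begin{enumerate}
\item[(i)] for a given odd integer $p\ge1$, the functions with $|g(v)-v^p|\le\eps$ which equal $v^p$ outside a set of measure less than $\eps$;
\item[(ii)] the functions with $|g|\le\eps$.
\end{enumerate}
\end{cor}

\begin{rem}
When $N=3$ the data cannot be radial about $x_0$. For radial solutions the quantity $\max_\pm\|(\partial_t\pm\partial_r)(ru_t)\|_\infty$ is nonincreasing and controls $|u_t|$. The proof of this fact in \cite{WY} uses only the sign of $g'$.
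\end{rem}

\begin{rem}
The damping is built together with the solution. It need not be odd, and we control its size but not the size of its derivative. Thus Theorem~\ref{main} does not decide the case of an exact power, nor the case $N=2$. It does show that no regularity proof for powers in dimension $N\ge3$ can rely only on smoothness, monotonicity and the growth of $g$.
\end{rem}

\subsection{Method and organization of the paper}
The function $v=u_t$ solves $v_{tt}-\Delta v+g'(v)v_t=0$. If a level surface of $v$ contains a piece of a backward light cone, a steep small step of $g$ at that level emits a short converging pulse. In three dimensions its amplitude at the focus is comparable to the slope of $v$ times the area of the piece. For radial waves this gives no gain. Our first observation is that for nonradial waves the product can be arbitrarily large compared with the size of the wave (Lemma~\ref{key}). The second one is that such a wave can be produced \emph{exactly}, at a small scale, from a $C^k$--small perturbation of the data, by a jump of $g$ across an almost characteristic surface (Proposition~\ref{repro}). We alternate the two operations infinitely many times.

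The idea of building a nonlinearity together with a solution which concentrates at a sequence of scales is due, for systems $\Box u=f(u)$ in dimension at least $11$, to Tao \cite{Tao}. In our scalar and monotone setting the nonlinearity cannot be read off from an ansatz as it is there. The pulse expansion in Section~\ref{sfocus} is of the kind used in nonlinear geometric optics (see \cite{CR}), and the random signs in Section~\ref{skey} are used as in \cite{SZ}. The mechanism of Section~\ref{srepro} resembles the frequency shift at a moving ionization front \cite{LOW}.

The material is arranged as follows:
\begin{itemize}
\item[-] Sections~\ref{sback}--\ref{sprel} collect the tools and state the iteration step;
\item[-] Section~\ref{skey} contains the key estimate;
\item[-] Sections~\ref{sband}--\ref{sfocus} contain the three parts of the iteration step;
\item[-] Section~\ref{send} completes the proofs of the main results.
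\end{itemize}

\section{Background}\label{sback}

\subsection{Notation}
Until the end of Section~\ref{send} we work in $\R^{1+3}$, with origin $O$. We set $\Box=\partial_t^2-\Delta$, $x=r\omega$ with $\omega\in\S$, and
$$
s=t+r,\qquad K=\{s\le0\},\qquad K[t_0,t_1]=K\cap\{t_0\le t\le t_1\}.
$$
The measure $d\omega$ on $\S$ has total mass one, and $|E|$ is the measure of $E\subset\S$. We fix $h\in C^\infty(\R)$ with $h=0$ in $(-\infty,0]$, $h=1$ in $[1,\infty)$ and $h'>0$ in $(0,1)$.

For smooth $a\ge0$ we consider the equation
\begin{equation}\tag{$E_a$}
\Box v+a(v)v_t=0 .
\end{equation}
Solutions are always smooth up to the boundary. Two solutions on opposite sides of a spacelike surface, with the same Cauchy data, glue to a solution. If $v$ solves $(E_a)$, then $\kappa^{-1}(v(\varrho\,\cdot)-c)$ solves the equation with coefficient $\varrho\,a(c+\kappa\,\cdot)$.

A family of functions depending on $\delta\to0^+$ is \emph{tempered} if each $C^k$ norm is $O(\delta^{-n})$ for some $n=n(k)$. It is \emph{negligible} if each $C^k$ norm is $O(\delta^n)$ for all $n$. By interpolation, a tempered family whose sup norm is $O(\delta^n)$ for all $n$ is negligible. Functions on a fixed ball or truncated cone are extended, when needed, by Stein's operator \cite{St} followed by a cut--off. This operation is bounded in every $C^k$.

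\subsection{Linear waves}
A \emph{free wave} is a solution of $\Box v=0$. We use Kirchhoff's formula
\begin{equation}\label{kir}
\Box^{-1}G(t,x)=\int_{\S}\int_0^\infty G(t-r,x+r\omega)\,r\,dr\,d\omega
\end{equation}
and the free waves
$$
\V[F](t,x)=\int_{\S}F(t+x\cdot\omega,\omega)\,d\omega,\qquad F=F(\sigma,\omega).
$$
If $F=F(\sigma)$, then $\V[F]$ is the mean of $F$ over $[t-r,t+r]$. By Radon's inversion formula \cite{He}, the free wave with data $\phi_0,\phi_1\in C_c^\infty$ at $t=0$ is $\V[F]$ with
\begin{equation}\label{radon}
F=-\tfrac1{2\pi}\big(\partial_\sigma^2\mathcal R\phi_0+\partial_\sigma\mathcal R\phi_1\big),\qquad \mathcal R\phi(\sigma,\omega)=\int_{x\cdot\omega=\sigma}\phi .
\end{equation}
In the coordinates $(s,r,\omega)$ we have $\partial_t=\partial_s$ and
\begin{equation}\label{null}
r\,\Box v=-(2\partial_s\partial_r+\mathcal D)(rv),\qquad \mathcal D=\partial_r^2+r^{-2}\Delta_{\S}.
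\end{equation}

\begin{lem}\label{cap}
Let $(t,x)\in K$, $t<0$ and $r,\delta>0$. The set of $\omega$ such that $s\ge-\delta$ at the point $(t-r,x+r\omega)$ decreases with $r$. Its measure is at most $\delta(|t|^{-1}+r^{-1})$.
\end{lem}
\begin{proof}
The function $s$ is nonincreasing along backward rays. We may assume that $\vartheta=\delta(|t|^{-1}+r^{-1})<1$. Squaring $|x+r\omega|\ge r+|t|-\delta$ and using $|x|\le|t|$ gives $x\cdot\omega\ge(1-\vartheta)|t|$. This defines a cap of measure at most $\vartheta/2$.
\end{proof}

\begin{lem}\label{goursat}
Let $\rho\ge0$ and $0<r_1<r_2$. Every smooth function on $\partial K\cap\{r_1\le r\le r_2\}$ is the trace of a smooth solution of $\Box z+\rho z_t=0$ in $\R^{1+3}$.
\end{lem}
\begin{proof}
Extend the function to $\zeta(r,\omega)$, vanishing for $r\le r_1/2$, and set $\zeta_0=r\zeta$. Solve successively $(j+1)(2\partial_r-\rho)\zeta_{j+1}=-\mathcal D\zeta_j$, with $\zeta_{j+1}=0$ for $r\le r_1/2$. By Borel's lemma there is a smooth $\tilde z$, vanishing for $r\le r_1/2$, such that $r\tilde z\sim\sum_j s^j\zeta_j$ at $s=0$. By \eqref{null}, $f=\Box\tilde z+\rho\tilde z_t$ is flat on $\partial K$, so $f1_K$ is smooth. The solution of $\Box y+\rho y_t=f1_K$ which vanishes for $t\ge0$ is smooth and supported in $K$. Hence $\tilde z-y$ solves the equation in $K$ and has trace $\zeta$. Finally we extend its Cauchy data at time $-r_2$ to $\R^3$ and solve.
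\end{proof}

We call $\psi\in C^\infty(\R^3)$ \emph{admissible} if it is constant for large $r$ and $\mu:=1-|\nabla\psi|^2>0$. We write $\Sigma=\{t=\psi(x)\}$. In the variables $(\tau,x)$, where $\tau=t-\psi(x)$,
\begin{equation}\label{graph}
\Box=\mu\,\partial_\tau^2+2\nabla\psi\cdot\nabla\partial_\tau+\Delta\psi\,\partial_\tau-\Delta .
\end{equation}

\begin{lem}\label{spacelike}
Let $\psi$ be admissible, $\rho\ge0$, and $\Box v+\rho v_t=0$ in $\R^{1+3}$.
\begin{enumerate}
\item[(i)] If $v=0$ and $v_t>0$ on $\Sigma$, then $v>0$ above $\Sigma$ and $v<0$ below $\Sigma$.
\item[(ii)] Let $\psi$ and $v$ depend on $\delta$, with $\psi$ bounded and $\psi$, $1/\mu$ tempered. Then $v$ is tempered (negligible) in a bounded set, provided its Cauchy data are so in a fixed neighborhood of the domain of dependence of that set on $\Sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{graph}, $y=e^{\rho t/2}v\,1_{t>\psi}$ satisfies
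$$
y=\Box^{-1}\big(\mu e^{\rho t/2}v_t\,\partial_t1_{t>\psi}\big)+\tfrac{\rho^2}4\,\Box^{-1}y .
$$
By \eqref{kir} the first term is positive above $\Sigma$, and so is the Neumann series for $y$. Reversing time completes the proof of (i). For (ii), all derivatives of $v$ on $\Sigma$ are computed from the data through \eqref{graph}, dividing only by $\mu$. We then apply the energy inequality in cones to each $\partial_{t,x}^\alpha v$, and Sobolev's embedding.
\end{proof}

\section{Preliminaries}\label{sprel}

\subsection{Two perturbation lemmas}
\begin{lem}\label{stab}
For every $k\in\N$ there is $k'\in\N$ with the following property. Let $\bar t$ be an end of $[t_0,t_1]$, and let $G:\R\to\R$ and $v:[t_0,t_1]\times\R^3\to\R$ be smooth, with $1+\|G'\|_{C^{k'}}+\|v\|_{C^{k'}}\le\mathcal N$. Let $f,\phi_0,\phi_1$ be smooth, supported in $r\le R$, with $C^{k'}$ norms at most $\Theta$. If $C\mathcal N^{k'}\Theta\le1$, then
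$$
\Box d+\partial_t[G(v+d)-G(v)]=f,\qquad (d,d_t)(\bar t)=(\phi_0,\phi_1)
$$
has a smooth solution in $[t_0,t_1]\times\R^3$, and $\|d\|_{C^k}\le C\mathcal N^{k'}\Theta$. Here $C$ depends only on $k$ and on upper bounds for $t_1-t_0$, $R$ and $\|G'\|_\infty$.
\end{lem}
\begin{proof}
We take $d=D_t$, where $(D,D_t)(\bar t)=(0,\phi_0)$ and
$$
\Box D+G(v+D_t)-G(v)=\phi_1+[G(v+\phi_0)-G(v)](\bar t)+\int_{\bar t}^tf .
$$
Let $n=2k+4$ and $\mathcal E_j(t)=\sum_{|\alpha|=j}\|\nabla_{t,x}\partial_{t,x}^\alpha D(t)\|_2$. As long as $\sum_{j\le n}\mathcal E_j\le1$, the derivatives of $d$ of order at most $n/2$ are bounded. The chain rule then gives, for $|\alpha|=j\le n$,
$$
\|\partial^\alpha[G(v+d)-G(v)]\|_2\le\|G'\|_\infty\mathcal E_j+C\mathcal N^{n+1}\sum_{i<j}\mathcal E_i .
$$
Apply the energy inequality and Gronwall's lemma successively for $j=0,\dots,n$. Since $\mathcal N$ multiplies only lower order terms, we get $\sum_{j\le n}\mathcal E_j\le C\mathcal N^{k'}\Theta$ for a suitable $k'$. The usual continuation argument and persistence of regularity conclude the proof.
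\end{proof}

\begin{rem}\label{cont}
Let $v$ solve $(E_a)$ in $K[t_0,t_1]$, with $t_1<0$. Perturb $a$, and the Cauchy data at time $t_1$, by amounts tending to zero in $C^\infty$. By Lemma~\ref{stab} the perturbed problems have solutions in $K[t_0,t_1]$ which tend to $v$ in $C^\infty$. We call this \emph{backward continuation}. The same holds for data at time $t_0$, also when $t_1=0$. In that case the solution is unique and depends continuously on the data.
\end{rem}

The next lemma replaces a jump of size $\eta$ in the damping by a smooth step. Given $\rho,\eta,w>0$ we set
\begin{equation}\label{aw}
a_w(y)=\rho\,[1-h(1+y/w)]+\eta w^{-1}h'(1+y/w),
\end{equation}
so that $a_w\ge0$, $a_w=\rho$ in $(-\infty,-w]$ and $a_w=0$ in $[0,\infty)$.

\begin{lem}\label{layer}
Let $\psi$ be admissible, and let $q>0$ be smooth and constant for large $r$. Let $v^\pm$ solve $\Box v^+=0$ and $\Box v^-+\rho v^-_t=0$, with
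$$
(v^+,v^+_t)=(0,q),\qquad (v^-,v^-_t)=(0,q+\eta/\mu)\qquad\text{on $\Sigma$.}
$$
In any given compact set, for small $w$, equation $(E_{a_w})$ has a solution $v_w$ which equals $v^+$ above $\Sigma$ and is negative below $\Sigma$. As $w\to0$, $v_w\to v^-$ uniformly below $\Sigma$, and in $C^\infty$ on compact subsets of $\{t<\psi\}$.
\end{lem}
\begin{proof}
For $-wY\le\tau\le0$, where $Y=2/\min q$, we look for $v_w=wZ(\tau/w,x)$. By \eqref{graph}, $Z=Z(y,x)$ has to solve
$$
\mu Z_{yy}+w\,a_w(wZ)Z_y+2w\nabla\psi\cdot\nabla Z_y+w\Delta\psi\,Z_y-w^2\Delta Z=0,\qquad (Z,Z_y)_{|y=0}=(0,q).
$$
This is a semilinear symmetric hyperbolic system for $(Z,Z_y,w\nabla Z)$, with time $y$, whose coefficients are smooth up to $w=0$. At $w=0$ it reduces to
$$
Z_y=q+\eta\,[1-h(1+Z)]/\mu .
$$
The solution of this equation has $Z\le-2$ and $Z_y=q+\eta/\mu$ at $y=-Y$. By continuous dependence, for small $w$ the solution exists for $-Y\le y\le0$, has $Z_y>0$, and converges in $C^\infty$.

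Below $\tau=-wY$ we continue $v_w$ as a solution of $\Box v+\rho v_t=0$. Its data converge to those of $v^-$, so $v_w(t-wY,x)\to v^-$ in $C^\infty_{\rm loc}(\{t\le\psi\})$. We have $v_w<-w$ at $\tau=-wY$, $v^-_t>0$ near $\Sigma$, and $v^-<0$ below $\Sigma$ by Lemma~\ref{spacelike}. Hence $v_w<-w$ for $\tau\le-wY$ in the given compact set. Also $v^+>0$ above $\Sigma$. Thus all three pieces solve $(E_{a_w})$.
\end{proof}

\subsection{The iteration step}
\begin{definition}
A function $v\in C^\infty(K[-T,0])$ has a \emph{peak of order $m$} if, for some $\kappa>0$,
$$
\kappa|t|^m\le v(O)-v(t,x)\le\kappa^{-1}|t|^m\qquad\text{in $K[-T,0]$.}
$$
In this case its derivatives of orders $1,\dots,m-1$ vanish at $O$.
\end{definition}

We set $m(k)=2k'+6$, with $k'$ given by Lemma~\ref{stab}.

\begin{prop}\label{step}
Let $v$ solve $(E_a)$ in $K[-T,0]$ and have a peak of order $m=m(k)$. Let $c=v(O)$ and $0<\eps<\min\{1,T\}$, and suppose that $a=1$ in $J=(c-\eps,c+\eps)$. Given $c^*\le\min v-2$ and an integer $m^*\ge2$, there are $a^*$ and a solution $v^*$ of $(E_{a^*})$ in $K[-T,0]$ such that:
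\begin{enumerate}
\item[(i)] $a^*-a\in C_c^\infty(J)$, $a^*>0$ in $J$ and $\int_J(a^*-a)=0$;
\item[(ii)] $\|v^*-v\|_{C^k(K[-T,-\eps])}\le\eps$;
\item[(iii)] $v^*\le c+\eps$, $v^*(O)=c^*$, and $-v^*$ has a peak of order $m^*$.
\end{enumerate}
\end{prop}
The proof is given in Section~\ref{send}.

\section{A key estimate}\label{skey}
\begin{lem}\label{key}
Given $A_0>0$, there is $F\in C^\infty(\R\times\S)$, with $|F|\le1$ and $F=0$ for $|\sigma|\ge3$, such that $M=\V[F]$ has the following properties. For some $H\in(0,1]$, $A>0$, $\ell_0\in(0,1/4]$ and some finite union $E\subset\S$ of disjoint open caps:
\begin{enumerate}
\item[(i)] $M\le H$ in $K$, with equality only at points of $\partial K\cap\{3/4\le r\le5/4\}$;
\item[(ii)] $M=H+As/r$ when $|s|\le\ell_0$, $|r-1|\le\ell_0$ and $\omega\in E$;
\item[(iii)] $A|E|\ge A_0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\lambda>0$ be small and $L=\log(1/\lambda)$. Constants do not depend on $\lambda$. Let $\{\omega_j\}$ be a maximal $L\lambda$--separated subset of $\S$. Its cardinality is comparable to $(L\lambda)^{-2}$.

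\smallskip\noindent{\bf Single spikes.}
Fix $\varphi\in C_c^\infty(\R)$ with $-1/2\le\varphi\le1$, $\{\varphi=1\}=[-1,1]$ and $\int\varphi=0$. In the variables $(t',x')=(t+1,x-\omega_j)/\lambda$ let $p_j=\V[\varphi](t',x')$. This wave has compactly supported data and tends to zero at infinity. It takes values in $[-1/2,1]$, and it equals $1$ exactly when $|t'|+|x'|\le1$.

The function $s/(\lambda r)$ is a free wave for $r>0$. In the primed variables it is bounded in $C^\infty_{\rm loc}$, uniformly in $\lambda$ and $j$. Multiply its Cauchy data at $t'=0$ by a fixed cut--off equal to $1$ for $|x'|\le2$, and let $q_j$ be the resulting free wave. Then $|q_j|\le C$, and $q_j=s/(\lambda r)$ for $|t'|+|x'|\le2$. Hence, for a small absolute $\kappa_0>0$, the wave $M_j=p_j+\kappa_0q_j$ satisfies $-1<M_j\le1$ in $K$. Equality holds only when $s=0$ and $|t'|+|x'|\le1$.

By \eqref{radon}, $M_j=\V[F_j]$, where $|F_j|\le C$ and $F_j=0$ unless $|\sigma+1-\omega_j\cdot\omega|\le C\lambda$. A slab of width $CL\lambda$ cuts from $\S$ an area $O(L\lambda)$, so at most $C/(L\lambda)$ indices contribute at each point. Therefore
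\begin{equation}\label{var1}
\textstyle\sum_jF_j^2\le C/(L\lambda).
\end{equation}
Let $\varrho=|t+1|$. By Huygens' principle $M_j=0$ unless $\big||x-\omega_j|-\varrho\big|\le C\lambda$. Thus the supports are disjoint for $\varrho\le L\lambda/4$. For $\varrho\ge L\lambda/4$ we have $|M_j|\le C\lambda/\varrho$, and at most $C(\varrho/L\lambda)^2$ indices contribute. Hence
\begin{equation}\label{var2}
\textstyle\sum_jM_j^2\le C/L^2\qquad\text{for $\varrho\ge L\lambda/4$.}
\end{equation}

\smallskip\noindent{\bf Choice of signs.}
Let $\epsilon_j=\pm1$ be independent symmetric signs, and set
$$
H=(\lambda/L)^{1/2},\qquad F=H\textstyle\sum_j\epsilon_jF_j,\qquad M=H\sum_j\epsilon_jM_j .
$$
Hoeffding's inequality \cite{Ho} states that $|\sum\epsilon_jb_j|>y$ has probability at most $2\exp(-y^2/2\sum b_j^2)$. By \eqref{var1}--\eqref{var2}, the event $|F|>1/2$ at a given point has probability at most $2e^{-L^2/C}$. The same is true of the event $|M|>H/4$ at a given point with $\varrho\ge L\lambda/4$.

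Both $F$ and $M/H$ are $\lambda^{-4}$--Lipschitz, and $M/H=O(\lambda)$ for $\varrho\ge\lambda^{-2}$. So it suffices to test on nets of mesh $\lambda^5$, which have at most $\lambda^{-C}$ points. For small $\lambda$ there is then a choice of signs with $|F|\le1$ everywhere and $|M|\le H/2$ for $\varrho\ge L\lambda/4$. This gives (i).

After a global change of sign, at least half of the $\epsilon_j$ are positive. Let $E$ be the union of the caps of radius $\lambda/8$ about the corresponding $\omega_j$. Then (ii) holds with $\ell_0=\lambda/8$ and $A=\kappa_0H/\lambda$. Finally $A|E|\ge\lambda^{-1/2}L^{-5/2}/C$, which tends to infinity as $\lambda\to0$.
\end{proof}

\section{A level surface with a characteristic band}\label{sband}
Given $f\in C^\infty(\R)$ with $f(0)=0$, and $\rho\ge0$, we set
\begin{equation}\label{Vdef}
\begin{gathered}
\Psi(\alpha,\beta)=\int_0^\alpha f'(\xi)\sum_{n\ge0}\frac{[\rho^2\beta(\alpha-\xi)/16]^n}{(n!)^2}\,d\xi,\\
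V=e^{-\rho t/2}\,\frac{\Psi(t+r,t-r)-\Psi(t-r,t+r)}{2r}.
\end{gathered}
\end{equation}
Since $\Psi_{\alpha\beta}=\rho^2\Psi/16$, the function $V$ solves $\Box V+\rho V_t=0$. It is smooth in $(\rho,t,x)$, and for $\rho=0$ it equals $V^0=\V[f']$. Moreover $\Psi(0,\beta)=0$ and $\Psi(\beta,0)=f(\beta)$.

For $\Lambda>2$ we choose $f$ so that:
\begin{itemize}
\item[-] $f(\sigma)=\sigma^2+2\sigma$ for $\sigma\ge-1$, $f'<0$ in $(-2,-1)$, and $f=0$ in $[-2\Lambda,-2]$;
\item[-] $-1\le f'<0$ in $(-\infty,-2\Lambda)$, and $f'=-1$ in $(-\infty,-2\Lambda-1]$;
\item[-] $f/f'\to0$ as $\sigma\to-2^+$ and as $\sigma\to(-2\Lambda)^-$.
\end{itemize}
We take the shape of the two branches independent of $\Lambda$, so that $b=2\sup|f''|+2$ does not depend on $\Lambda$. We then fix
$$
\Lambda=4b+16,\qquad T_0=2\Lambda+1 .
$$
The set $\partial K\cap\{1\le r\le\Lambda\}$ will be called the \emph{band}.

\begin{lem}\label{band}
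There is $\kappa_1>0$ such that, for all small $\rho$:
\begin{enumerate}
\item[(i)] $V\le V(O)=2$ and $|V_t|\le b/2$ in $K[-T_0,0]$;
\item[(ii)] $V=0$ and $V_t\ge\kappa_1$ on the graph of a smooth radial function $\psi_0<0$, defined for $r\le2T_0+2$; moreover $\psi_0=-r$ for $1\le r\le\Lambda$, and $|\nabla\psi_0|<1$ elsewhere;
\item[(iii)] $I(R):=\int_0^RV_t(-r,r\omega)\,r\,dr$ satisfies $|I(R)-R|\le R/4$ for $1\le R\le\Lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
On $\partial K$ we have $V=-e^{\rho r/2}f(-2r)/2r$. So $V(O)=2$, and $V$ vanishes on the band. For $\rho=0$ we have $V^0<2$ in $K\setminus\{O\}$, $\nabla_{t,x}V^0(O)=(2,0)$, $|V^0_t|\le\sup|f''|$ and $I(R)=R+f(-2R)/4$. Hence (i) and (iii) follow by continuity.

Let $\alpha=t+r$ and $\beta=t-r$. For $\beta<-1$ the equation $f(\alpha)=f(\beta)$ has a unique root $\alpha(\beta)>-1$, and $\alpha'<0$ when $\beta\notin[-2\Lambda,-2]$. These roots describe a radial graph on which $t<0$, $V^0=0$ and $V^0_t=[f'(\alpha)-f'(\beta)]/2r>0$, the value at $r=0$ being $2$. The implicit function theorem gives $\psi_0$ for small $\rho$. Its graph contains the band, and it is spacelike outside any fixed neighborhood of the band.

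Near the two ends of the band, $\Psi(\alpha,\beta)-\Psi(\beta,\alpha)+f(\beta)$ is the product of $\alpha$ and of a smooth function close to $\alpha+2$. So the graph has the form $\alpha=f(\beta)e(\beta)$, with $e$ and $1/e$ positive and bounded in $C^1$, uniformly in $\rho$. Off the band we get $\alpha'=f'\,(e+e'f/f')<0$, which means $|\nabla\psi_0|<1$.
\end{proof}

A small copy of $V$ can be inserted at a peak.

\begin{lem}\label{plant}
Under the assumptions of Proposition~\ref{step}, for small $\rho>0$ there is a solution $v_1$ of $(E_a)$ in $K[-T,-\rho T_0]$ whose Cauchy data at $t=-\rho T_0$ are those of
$$
c+\rho^{m-1}\big(1+V(\cdot/\rho)\big).
$$
It satisfies $v_1<c+\rho^{m-1}$, and $\|v_1-v\|_{C^k}\to0$ as $\rho\to0$.
\end{lem}
\begin{proof}
Extend $(1+f')_{|(-\infty,0]}$ to a function in $C_c^\infty(\R)$ with zero integral. We obtain a free wave $D^0$, with compactly supported data, equal to $1+V^0$ in $K$. For $t\le-T_0$ we have $V^0<0$ in $K$, since there $t-r<-2\Lambda$. As $D^0\to0$ at infinity,
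\begin{equation}\label{margin}
\sup\{D^0:\ (t,x)\in K,\ t\le-T_0\}<1 .
\end{equation}
Let $\chi(x)$ be a cut--off equal to $1$ for $r\le T_0$. Apply Lemma~\ref{stab}, with $G'=a$ near the range of $v$ and zero right--hand side. Write $d=\rho^{m-1}D(\cdot/\rho)$, and prescribe for $D$ at time $-T_0$ the Cauchy data of
$$
D^0+\chi\,\big[V-V^0-\rho^{1-m}(v(\rho\,\cdot)-c)\big].
$$
Since $v-c$ vanishes to order $m$ at $O$, these data tend in $C^\infty$ to those of $D^0$. Hence $\|d\|_{C^k}\le C\rho^{m-2-k'}=C\rho^{m/2+1}$, and $v_1=v+d$ has the required data.

For $|t|\ge\rho^{1/2}$ we get $v_1\le c-\kappa\rho^{m/2}+C\rho^{m/2+1}<c$. For $|t|\le\rho^{1/2}$, both $v$ and $v+d$ take values in $J$ on the support of $d$. So $\Box D+\rho D_t=0$ for $-\rho^{-1/2}\le t\le-T_0$. On this interval the energy inequality gives $\|\nabla_{t,x}(D-D^0)\|_{H^1}\le o(1)+C\rho^{1/2}$. Hence $D-D^0\to0$ uniformly. We conclude by \eqref{margin}, since $v\le c$.
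\end{proof}

\section{Exact reproduction of a prescribed wave}\label{srepro}
\begin{prop}\label{repro}
There is $\rho_0>0$ such that the following holds for every $\rho\in(0,\rho_0)$ and every $M$ given by Lemma~\ref{key}. For small $\delta>0$ there are $w\in(0,\delta)$ and a solution $\mathsf v$ of $(E_{a_w})$ in $K[-T_0,0]$, with $\eta=\rho\delta$ in \eqref{aw}, such that:
\begin{enumerate}
\item[(i)] as $\delta\to0$, the Cauchy data of $\mathsf v$ at $t=-T_0$ tend in $C^\infty$ to those of $V$;
\item[(ii)] $\mathsf v=2+\rho\,\big(b+M(\cdot/\delta)\big)$ in $K[-3\delta,0]$;
\item[(iii)] $\min_{K[-T_0,0]}V-1<\mathsf v<2+\rho(b+H)$ in $K[-T_0,-3\delta]$.
\end{enumerate}
\end{prop}
\begin{proof}
We take $\rho_0\le\kappa_1/4$ so small that Lemma~\ref{band} applies.

\smallskip\noindent{\bf Step 1: the interface.}
Let $R^0(\sigma,\omega)$ solve
\begin{equation}\label{R0}
R^0\,\partial_\sigma R^0=I(R^0)-b\,h(\sigma+7)-F(\sigma,\omega),\qquad R^0(-7,\omega)=4b+4 .
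\end{equation}
The last two terms vanish for $\sigma\le-7$, and their sum is always at most $b+1$ in modulus. By Lemma~\ref{band}(iii), $1/2\le\partial_\sigma R^0\le3/2$ as long as $1\le R^0\le\Lambda$. Hence $R^0(\cdot,\omega)$ has a smooth inverse $S(\cdot,\omega)$ on $[1,\Lambda]$, and
$$
\partial_rS\ge2/3,\qquad S(1,\omega)<-7,\qquad S(\Lambda,\omega)>0 .
$$
By Lemma~\ref{goursat} there is a solution $z_0$ of $\Box z+\rho z_t=0$ which equals $-SV_t$ on the band. Let $z\sim\sum_{j\ge0}\delta^jz_j$ be a family of solutions of this equation, smooth in $\delta\in[0,1]$. The coefficients $z_j$, $j\ge1$, will be chosen in Step 3. We set
$$
v^-=V+\delta z .
$$
By the implicit function theorem, $v^-$ vanishes on a graph $t=\psi(x)=\psi_0-\delta\xi_\delta$, $r\le2T_0+2$. The function $\xi_\delta$ is smooth up to $\delta=0$, and $\xi_0=z_0/V_t$. In particular $\xi_0=-S$ for $1\le r\le\Lambda$. We have
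$$
\mu=1-|\nabla\psi_0|^2+2\delta\,\partial_r\psi_0\,\partial_r\xi_0+O(\delta^2).
$$
For $1\le r\le\Lambda$ the coefficient of $\delta$ is at least $4/3$, and outside any neighborhood of this shell $1-|\nabla\psi_0|^2$ has a positive lower bound. So, for small $\delta$,
\begin{equation}\label{mu}
\mu\ge\delta,\qquad q:=v^-_t(\psi(x),x)-\rho\delta/\mu\ge\kappa_1/2 .
\end{equation}
We modify $\psi$ and $q$ for $r>2T_0+1$ so that they are constant for large $r$ and \eqref{mu} still holds. Let $v^+$ be the free wave with data $(0,q)$ on $\Sigma=\{t=\psi\}$.

\smallskip\noindent{\bf Step 2: a representation formula.}
By \eqref{graph}, in $K$ we have
$$
\Box\big[(v^+-v^-)1_{t>\psi}\big]=\rho\,v_t^-1_{t>\psi}-\rho\delta\,\partial_t1_{t>\psi}.
$$
For $(t,x)\in K$ above $\Sigma$, let $R=R(t,x,\omega)$ be the unique root of $t-R=\psi(x+R\omega)$. Then $R\le T_0$ and $\partial_tR=(1+\omega\cdot\nabla\psi)^{-1}>0$. By \eqref{kir},
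\begin{equation}\label{rep}
v^+=v^-+\rho\int_{\S}\Phi\,d\omega,\qquad \Phi=\int_0^Rv^-_t(t-r,x+r\omega)\,r\,dr-\delta R\,\partial_tR .
\end{equation}
We evaluate these functions at $(\delta t,\delta x)$, where $(t,x)\in K$ and $\sigma=t+x\cdot\omega>S(1,\omega)$. The equation for $R$ becomes
\begin{equation}\label{root}
t+\delta^{-1}\big(|\delta x+R\omega|-R\big)+\xi_\delta(\delta x+R\omega)=0 .
\end{equation}
It is smooth up to $\delta=0$, where it reads $\sigma=S(R,\omega)$. So $R$ and $\Phi$ are smooth in $(\delta,t,x,\omega)$ up to $\delta=0$. There $R=R^0(\sigma,\omega)$ and, by \eqref{R0},
\begin{equation}\label{Phi0}
\Phi=I(R^0)-R^0\partial_\sigma R^0=b\,h(\sigma+7)+F(\sigma,\omega).
\end{equation}

\smallskip\noindent{\bf Step 3: choice of the $z_j$.}
In $K[-3,0]$ we have $-6\le\sigma\le0$. Hence $X=v^+(\delta\,\cdot)$ is smooth there up to $\delta=0$, where it equals $2+\rho(b+M)$. Its Taylor coefficient $X_j$ of order $j\ge1$ is a free wave, and it depends only on $z_0,\dots,z_j$. Suppose $z_0,\dots,z_{j-1}$ are chosen. By \eqref{radon}, the value of $X_j$ for $z_j=0$ can be written as $\rho\V[F^j]$, with $F^j$ smooth.

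The term $z_j$ adds $z_j/V_t$ to the $j$--th coefficient of $\xi_\delta$. By \eqref{root} it adds
$$
\dot R(\sigma,\omega)=\partial_\sigma R^0\cdot(z_j/V_t)(-R^0,R^0\omega)
$$
to that of $R$. So, by \eqref{rep},
$$
X_j=\rho\,\V\big[F^j+I'(R^0)\dot R-\partial_\sigma(R^0\dot R)\big].
$$
We make the bracket vanish on $[-6,0]\times\S$ by solving a linear ordinary differential equation for $\dot R$. This prescribes $z_j$ on a part of the band, and Lemma~\ref{goursat} provides $z_j$. Borel's lemma, applied to the Cauchy data, then gives the family $z$. With this choice
\begin{equation}\label{negl}
v^+(\delta\,\cdot)-2-\rho(b+M)\quad\text{is negligible in $K[-3,0]$.}
\end{equation}

\smallskip\noindent{\bf Step 4: an upper bound.}
We claim that, for any points $P_\delta=(t_\delta,x_\delta)$ of $K[-T_0,-3\delta]$ above $\Sigma$,
\begin{equation}\label{upper}
\varlimsup_{\delta\to0}v^+(P_\delta)<2+\rho(b+H).
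\end{equation}
By Lemma~\ref{band}(i), $v^-\le2+O(\delta)$. Since $\partial_tR>0$, the function $\Phi$ is bounded from above, and $\Phi\le b+O(\delta)$ whenever $R\le2$. Passing to a subsequence, we distinguish two cases.

Suppose first that $|t_\delta|/\delta\to\infty$. We have $\psi_0>-2$ for $r\le1$ and $\psi_0\ge-r$ for $r\ge1$. Hence the points of $K$ above $\Sigma$ with $t\le-2$ satisfy $s\ge-C\delta$. By Lemma~\ref{cap} the measure of $\{\omega:R>2\}$ tends to zero, so $\varlimsup\int\Phi\,d\omega\le b$.

Suppose now that $P_\delta/\delta\to(t,x)$, so that $t\le-3$. If $\sigma=t+x\cdot\omega>S(1,\omega)$, then $\Phi$ tends to the value in \eqref{Phi0}. Otherwise $\sigma<S(2,\omega)$, so $R\le2$ for small $\delta$, and also $F(\sigma,\omega)=0$. In both situations $\varlimsup\Phi\le b+F(\sigma,\omega)$. By Fatou's lemma and Lemma~\ref{key}(i), $\varlimsup\int\Phi\,d\omega\le b+M(t,x)<b+H$. This proves \eqref{upper}.

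\smallskip\noindent{\bf Step 5: the exact solution.}
Extend the Cauchy data of the function in \eqref{negl}, change sign and scale back. We get a negligible free wave $e$, with compactly supported data, such that $\tilde v^+=v^++e$ satisfies (ii). By \eqref{mu} and Lemma~\ref{spacelike}(ii), $v^+$ is tempered. Since $v^+=0$ and $v^+_t\ge\kappa_1/2$ on $\Sigma$, the function $\tilde v^+$ vanishes on a graph $\tilde\Sigma=\{t=\tilde\psi\}$ with $\tilde\psi-\psi=O(\delta^n)$ for all $n$. Implicit differentiation shows that $\tilde\psi$ is tempered, so $\tilde\psi-\psi$ is negligible. In particular $\tilde\psi$ is admissible, with $\tilde\mu\ge\delta/2$, and $\tilde q=\tilde v^+_t{}_{|\tilde\Sigma}$ differs negligibly from $q$.

Let $\tilde v^-$ solve $\Box v+\rho v_t=0$ with data $(0,\tilde q+\rho\delta/\tilde\mu)$ on $\tilde\Sigma$. The data of $\tilde v^--v^-$ on $\tilde\Sigma$ are negligible for $r\le2T_0+1$, and $\tilde\psi<0$ there. By Lemma~\ref{spacelike}(ii), $\tilde v^--v^-$ is negligible in the part of $K[-T_0,0]$ below $\tilde\Sigma$. The base of this cone lies strictly below $\tilde\Sigma$.

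For each $\delta$ we now apply Lemma~\ref{layer} to $\tilde v^\pm$, with $w=w(\delta)$ small enough. The resulting solution satisfies (i), (ii) and, by \eqref{upper}, (iii).
\end{proof}

\section{Focusing}\label{sfocus}
\begin{prop}\label{focus}
Let $M$ be given by Lemma~\ref{key} and $U=c_1+\kappa(M-H)$, with $\kappa>0$. Let $a\ge0$ be smooth and vanish in a neighborhood of $U(K[-3,0])$. Let $m^*\ge2$ and
$$
U(O)-\kappa A|E|\le c^*\le\min_{K[-3,0]}U-1 .
$$
There is $\ell>0$ such that, setting $G_\delta(y)=2\delta\ell^{-1}h((y-c_1)/\delta)$, for small $\delta>0$ equation $(E_{a+G_\delta'})$ has a solution $\mathsf v$ in $K[-3,0]$ such that:
\begin{enumerate}
\item[(i)] as $\delta\to0$, the Cauchy data of $\mathsf v$ at $t=-3$ tend in $C^\infty$ to those of $U$, and $\mathsf v\le c_1+o(1)$;
\item[(ii)] $\mathsf v(O)=c^*$, and $-\mathsf v$ has a peak of order $m^*$.
\end{enumerate}
\end{prop}
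\begin{proof}
In this proof we write $A$ for $\kappa A$ and $m$ for $m^*$. Shrinking the caps, we choose an open set $E'\subset E$ with $\frac43A|E'|=U(O)-c^*$.

\smallskip\noindent{\bf Step 1: the profile equation.}
Let $0\le\ell\le\ell_0/2$ and $r=1-\ell\tau$, with $|\tau|\le2$. Given $\zeta(\tau,\omega)<3$, continuous in $\tau$, and $\sigma\le0$, we solve
\begin{equation}\label{ode}
\partial_\tau W=-r\,h(y),\qquad y=(A\sigma+W)/r+\zeta,\qquad W_{|\tau=-2}=0 .
\end{equation}
Then $W\le0$, and $y<0$ for $\sigma\le-\sigma_0$, where $\sigma_0=6/A$. Differentiating in $\sigma$ we get
\begin{equation}\label{calF}
\mathcal F:=2\,\partial_\sigma W_{|\tau=2}=-2A\Big[1-\exp\Big(-\int_{-2}^2h'(y)\,d\tau\Big)\Big].
\end{equation}
We associate to $\zeta$ and $\ell$ the free wave $X=U(O)+\V[\mathcal F]$ in $K$. Since $-2A\le\mathcal F\le0$ and $\mathcal F=0$ for $\sigma\le-\sigma_0$,
\begin{equation}\label{Xb}
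U(O)-12/|t|\le X\le U(O).
\end{equation}

\smallskip\noindent{\bf Step 2: a model family.}
Let $\mathsf y'=1-h(\mathsf y)/2$, with $\mathsf y(\xi)=\xi$ for $\xi\le0$, and define $\zeta_*\in[1,2]$ by $\mathsf y(\zeta_*)=1$. We take $\ell=0$ and
\begin{equation}\label{zeta}
\zeta=\zeta_*-2|\tau|-3(1-1_{E'})+\phi,\qquad \phi\in C_c^\infty((-2,0)\times E'),\quad|\phi|\le1/2 .
\end{equation}
Then $\mathcal F=0$ for $\omega\notin E'$. Let $\phi=0$ and $\omega\in E'$. For $\tau\le0$ we have $y=\mathsf y(A\sigma+\zeta_*+2\tau)$, so $y$ increases with speed $2-h(y)$ up to $y_*=\mathsf y(A\sigma+\zeta_*)$. It then decreases with speed $2+h(y)$, and it is negative at $\tau=\pm2$. Hence
$$
\exp\Big(-\int_{-2}^2h'(y)\,d\tau\Big)=\frac{2-h(y_*)}{2+h(y_*)},\qquad \mathcal F=-\frac{4A\,h(y_*)}{2+h(y_*)} .
$$
Thus $\mathcal F+\frac43A$ is positive for $\sigma<0$ and flat at $\sigma=0$. The corresponding wave $X^0$ satisfies $X^0>c^*$ in $K\setminus\{O\}$, and $X^0-c^*$ is flat at $O$.

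Let $\Pi X$ be the vector with entries $\partial_x^\alpha X(O)$, $|\alpha|\le m$, and $\partial_x^\alpha X_t(O)$, $|\alpha|\le m-1$. We claim that the differential of $\phi\mapsto\Pi X$ at $\phi=0$ is onto. Linearizing \eqref{ode}, the variation of $W$ at $\tau=2$ is
$$
-\int h'(y)\,e^{-\int_\tau^2h'(y)}\phi\,d\tau=-\frac{2-h(y_*)}{2+h(y_*)}\int\gamma(A\sigma+\zeta_*+2\tau)\,\phi\,d\tau,\qquad\gamma=\frac{2h'(\mathsf y)}{2-h(\mathsf y)} .
$$
The first factor equals $1/3$ up to a function flat at $\sigma=0$. The function $\gamma$ is nonzero and supported in $[0,\zeta_*]$.

A linear functional of $\Pi\V[\mathcal F]$ has the form $\int\sum_{j\le m}Y_j(\omega)\,\partial_\sigma^j\mathcal F(0,\omega)\,d\omega$. Here $Y_j$ is a sum of two homogeneous polynomials, of degrees $j$ and $j-1$, whose coefficients are those of the functional. If the functional vanishes on all variations, then
$$
\sum_{j\le m}Y_j(\omega)A^j\gamma^{(j+1)}\equiv0\qquad\text{for $\omega\in E'$.}
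$$
The derivatives of a nonzero compactly supported function are linearly independent. So $Y_j=0$ in $E'$, and hence in $\S$ by analyticity. By parity both homogeneous parts of $Y_j$ vanish. This proves the claim.

We can therefore choose $\phi=\sum_i\theta_i\phi_i$, with $\theta$ in a small closed ball $\mathcal B$ about $0$, so that $\theta\mapsto\Pi X^\theta$ is a diffeomorphism of $\mathcal B$ onto its image. Here $X^\theta$ is the wave associated to this $\phi$.

\smallskip\noindent{\bf Step 3: a stable selection property.}
We claim the following.
\begin{enumerate}
\item[($*$)] Let $\theta\mapsto\tilde X^\theta$ be continuous from $\mathcal B$ to $C^{m+1}(K[-24,0])$, and uniformly close enough to $\theta\mapsto X^\theta$. Suppose each $\tilde X^\theta$ solves an equation $\Box X+\beta X_t=0$ with smooth $\beta$. Then, for some $\theta$, $\tilde X^\theta(O)=c^*$ and $-\tilde X^\theta$ has a peak of order $m$.
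\end{enumerate}
Let $Q=\V[(-\sigma)^m]$. It is a homogeneous polynomial, and $Q\ge|t|^m$ in $K$ by Jensen's inequality. If $\Box X+\beta X_t=0$ and $\Pi X=\Pi(c^*+\nu Q)$, then $c^*+\nu Q$ is the Taylor polynomial of $X$ of order $m$ at $O$. This follows from the equation by induction on the order of the derivatives.

For small $\nu>0$ there is $\theta_\nu=O(\nu)$ with $\Pi X^{\theta_\nu}=\Pi(c^*+\nu Q)$. By Taylor's formula $X^{\theta_\nu}\ge X^0+\nu|t|^m-C\nu|t|^{m+1}$, with $C$ independent of $\nu$. Since $X^0>c^*$ away from $O$, we can fix $\nu$ so that $-X^{\theta_\nu}$ has a peak of order $m$ in $K[-24,0]$.

For a nearby family, Brouwer's theorem gives $\theta$, close to $\theta_\nu$, with $\Pi\tilde X^\theta=\Pi X^{\theta_\nu}$. Then $|\tilde X^\theta-X^{\theta_\nu}|$ is bounded by a small multiple of $|t|^{m+1}$, and ($*$) follows.

Now let $\ell>0$. In \eqref{zeta} we replace $|\tau|$ by $(\tau^2+\ell^2)^{1/2}$, and $1_{E'}$ by $\chi_\ell\in C_c^\infty(E')$, where $0\le\chi_\ell\le1$ and $\chi_\ell\to1_{E'}$ pointwise as $\ell\to0$. By \eqref{ode} and dominated convergence, the associated waves $X^\theta_\ell$ tend to $X^\theta$ in $C^{m+1}(K[-24,0])$, uniformly in $\theta$. We fix $\ell$ so that their distance is less than half of that allowed in ($*$). The function $\zeta$ is now smooth in $\R\times\S$, and $\zeta\le-1/2$ outside a compact subset of $(-2,2)\times E$. From now on all objects depend smoothly on $\theta$, and all estimates are uniform in $\theta$.

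\smallskip\noindent{\bf Step 4: the pulse.}
By Lemma~\ref{goursat} there is a free wave $z$, affine in $\theta$, with trace $\zeta((1-r)/\ell,\omega)$ on $\partial K\cap\{1/4\le r\le3\}$. For $\sigma\le0$ and $1/4\le r\le3$ we solve, in formal series $\mathcal W=\sum_j\delta^jW_j(\sigma,r,\omega)$ vanishing at $r=3$,
\begin{equation}\label{formal}
2\partial_r\mathcal W+\delta\int_{-\infty}^\sigma\mathcal D\mathcal W=\frac{2r}\ell\,h\Big(\frac{A\sigma+\mathcal W}r+z(\delta\sigma-r,r\omega)\Big).
\end{equation}
The equation for $W_0$ is \eqref{ode}. The other $W_j$ solve linear ordinary differential equations in $r$. All $W_j$ vanish for $\sigma\le-\sigma_0$ and for $r\ge1+2\ell$. We take a Borel sum $\mathcal W$ with the same property and set, in $K[-3,-1/2]$,
$$
v^{\rm a}=U+\delta z+\delta r^{-1}\mathcal W(s/\delta,r,\omega).
$$
Let $\mathcal L=\{-\sigma_0\delta\le s\le0,\ |r-1|<2\ell,\ \omega\in E\}$. We claim that $v^{\rm a}<c_1$ outside $\mathcal L$ for small $\delta$. Since $W_0\le0$, we have $v^{\rm a}\le U+\delta z+C\delta^2$. So, as $\delta\to0$, any limit of points where $v^{\rm a}\ge c_1$ satisfies $U=c_1$ and $z\ge0$. By Lemma~\ref{key}(i) and the choice of $\zeta$, such a limit lies on $\partial K$ and has $|r-1|<2\ell$, $\omega\in E$. Near it $U=c_1+As/r$ and $z<3$, so $v^{\rm a}\ge c_1$ forces $s\ge-\sigma_0\delta$. This proves the claim.

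In $\mathcal L$ the argument of $h$ in \eqref{formal} equals $(v^{\rm a}-c_1)/\delta$. At the other points with $s\ge-\sigma_0\delta$ both quantities are negative. Hence, by \eqref{null} and \eqref{formal}, $\Box v^{\rm a}+\partial_tG_\delta(v^{\rm a})$ is negligible in $K[-3,-1/2]$. We extend $G_\delta(v^{\rm a})$ by zero to $K$ and define
$$
\hat v=U+\delta z-\Box^{-1}\partial_tG_\delta(v^{\rm a})\qquad\text{in $K[-3,0]$.}
$$
By the energy inequality $\hat v-v^{\rm a}$ is negligible in $K[-3,-1/2]$. Therefore
\begin{equation}\label{res}
\hat v=U+O(\delta),\quad\text{and}\quad\Box\hat v+\partial_tG_\delta(\hat v)\ \text{is negligible,}\quad\text{in $K[-3,-1/2]$.}
\end{equation}

\smallskip\noindent{\bf Step 5: the focus.}
The source $\partial_tG_\delta(v^{\rm a})$ is a smooth function of $(\delta,s/\delta,x)$, supported in $\mathcal L\subset\{t\le-3/4\}$. By \eqref{kir} and Lemma~\ref{cap}, $|\hat v-U|\le C\delta/|t|$ in $K[-1/2,0]$. In this cone $U<c_1$. So we can fix $T_1\ge24$ such that, in $K[-1/2,-T_1\delta]$,
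$$
a(\hat v)=0,\qquad c^*<\hat v<c_1 .
$$
The free wave $\hat v$ thus solves $(E_{a+G'_\delta})$ there.

At $\delta=0$ the source equals $2r^{-1}\partial_\sigma\partial_rW_0$, by \eqref{formal}. We evaluate \eqref{kir} at $(\delta t,\delta x)$. The argument $s/\delta$ is then $t+\delta^{-1}(|\delta x+r\omega|-r)$, which tends smoothly to $t+x\cdot\omega$. Integrating in $r$ and using \eqref{calF}, we get
$$
\hat v(\delta\,\cdot)\to X^\theta_\ell\qquad\text{in $C^\infty(K[-T_1,0])$.}
$$
Let $\tilde X^\theta$ solve $\Box X+\delta a(X)X_t=0$ in $K[-T_1,0]$, with the Cauchy data of $\hat v(\delta\,\cdot)$ at $t=-T_1$. By Remark~\ref{cont} it is continuous in $\theta$ and tends to $X^\theta_\ell$ as $\delta\to0$. By \eqref{Xb}, for small $\delta$ we have $\tilde X^\theta<c_1$, and $\tilde X^\theta>c^*$ for $t\le-24$. We choose $\theta$ by ($*$).

Finally we set $\mathsf v=\tilde X^\theta(\cdot/\delta)$ in $K[-T_1\delta,0]$ and $\mathsf v=\hat v$ in $K[-1/2,-T_1\delta]$. In $K[-3,-1/2]$ we set $\mathsf v=\hat v+d$, where $d$ has zero data at $t=-1/2$ and cancels the error in \eqref{res}. Here $\|G_\delta'\|_\infty$ is independent of $\delta$, while $G_\delta$ and $\hat v$ are tempered. So Lemma~\ref{stab} provides a negligible $d$, and $a(\mathsf v)=0$ in this region. The function $\mathsf v$ has all the required properties.
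\end{proof}

\section{Proofs of the main results}\label{send}
\begin{proof}[Proof of Proposition~\ref{step}]
The parameters are fixed in the order in which they appear. We take $\rho<\rho_0$ so small that $\rho T_0<\eps$ and $\rho(b+1)<1$, that $\rho^{m-1}$ is small compared with $\eps$, and that the solution $v_1$ of Lemma~\ref{plant} is $\eps/4$--close to $v$ in $C^k$. Then we choose $M$ by Lemma~\ref{key}, with $\rho^mA|E|\ge c+1-c^*$.

Let $\mathsf v$ be given by Proposition~\ref{repro}. We set
$$
v_2=c+\rho^{m-1}\big(1+\mathsf v(\cdot/\rho)\big)\qquad\text{in $K[-\rho T_0,0]$.}
$$
We let $a_2=a$ outside $J$, and define $a_2$ in $J$ by
$$
a_2\big(c+\rho^{m-1}(1+y)\big)=\rho^{-1}a_w(y)+h(y-3).
$$
This equals $1$ for $y\notin(-w,4)$, and $0$ for $0\le y\le3$. Since $\mathsf v<3$, $v_2$ solves $(E_{a_2})$. By Proposition~\ref{repro}(i) and backward continuation for $(E_a)$, we extend $v_2$ to $K[-T,-\rho T_0]$, as close to $v_1$ as we wish. For small $\delta$ it stays there below $c+\rho^{m-1}(1-w)$, so it also solves $(E_{a_2})$. We fix such a $\delta$. Setting $c_1=c+\rho^{m-1}(3+\rho(b+H))$, we have obtained
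\begin{gather*}
c^*+1<v_2<c_1\quad\text{in $K[-T,-3\rho\delta]$,}\\
v_2(\rho\delta\,\cdot)=c_1+\rho^m(M-H)\quad\text{in $K[-3,0]$.}
\end{gather*}

We now apply Proposition~\ref{focus} with $\kappa=\rho^m$ and coefficient $\rho\delta a_2$, calling $\delta'$ its small parameter. We scale back, and use backward continuation for $(E_{a_2})$ in $K[-T,-3\rho\delta]$, where the solution stays between $c^*+1$ and $c_1$. For small $\delta'$ we get a solution $v_3$ in $K[-T,0]$ with coefficient $a_3=a_2+(\rho\delta)^{-1}G'_{\delta'}$. It satisfies (iii), it is $\eps/2$--close to $v$ in $C^k(K[-T,-\eps])$, and $v_3<c+\eps/2$. Moreover $a_3-a$ is supported in $(c-\eps/2,c+\eps/2)$, and $\int|a_3-a|\le C\rho^{m-1}$ for small $\delta'$, with $C$ absolute.

It remains to obtain (i). We add to $a_3$ a very small nonnegative function in $C^\infty_c(c-\eps/2,c+\eps/2)$ which makes it positive in $J$. Near $O$ the values of $v_3$ are close to $c^*$, so we can keep $v_3$ there and use backward continuation. This preserves (ii), (iii) and the bound $c+\eps/2$. Finally we restore the integral of the coefficient by a change inside $(c+\eps/2,c+\eps)$. These values are not attained by the solution, and positivity is kept because $\rho^{m-1}/\eps$ is small.
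\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By (II) there are $c_n\in\mathcal O$, $n\ge0$, with $c_0>2$ and $(-1)^nc_n\ge|c_{n-1}|+3$. Let $J_n\subset\mathcal O$ be a compact interval centered at $c_n$, of length less than $1$, on which $g_0$ oscillates by less than $\eps$. We change $g_0'$ in the interior of each $J_n$, keeping its positivity and its integral, to get a smooth $a_0$ equal to $1$ near each $c_n$.

To start the induction we use \eqref{Vdef} with $\rho=1$ and $f'(\sigma)=(-\sigma)^m$, where $m=m(0)$. For $\beta\le\alpha\le0$, termwise integration gives
$$
\Psi(\alpha,\beta)-\Psi(\beta,\alpha)=\big(|\beta|^{m+1}-|\alpha|^{m+1}\big)\sum_{n\ge0}\gamma_n(\alpha\beta)^n,\qquad\gamma_n>0 .
$$
So this $V$ is comparable to $|t|^m$ in $K[-T,0]$. For small $\kappa>0$, $v_0=c_0-\kappa V$ solves $(E_{a_0})$ and has a peak of order $m(0)$.

Suppose that $v_n$ solves $(E_{a_n})$ in $K[-T,0]$, that $v_n(O)=c_n$ and $|v_n|\le|c_n|$, and that $(-1)^nv_n$ has a peak of order $m(n)$. Choose $t_n\in(-2^{-n}T,0)$, larger than all previous $t_j$, with $|v_n(t_n,0)-c_n|\le1$. Apply Proposition~\ref{step} to $(-1)^nv_n$ and to the coefficient $a_n((-1)^n\cdot)$, with
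$$
k=n,\qquad m^*=m(n+1),\qquad c^*=-|c_{n+1}|,
$$
and with a number $\eps_n<\min\{2^{-n},|t_n|\}$ so small that $a_n=1$ in $(c_n-\eps_n,c_n+\eps_n)\subset J_n$. Undoing the change of sign, we get $a_{n+1}$ and $v_{n+1}$ with the same properties.

The sequence $a_n$ is eventually constant on each bounded interval. Let $a$ be its limit and $g(y)=\int_0^ya$. Then $g=g_0$ outside $\bigcup_nJ_n$, and $g'>0$ in $\mathcal O$. Since $g$ and $g_0$ are monotone and agree at the ends of each $J_n$, statement (i) follows.

By Proposition~\ref{step}(ii), $v_n$ converges in $C^\infty(K[-T,t])$, for every $t<0$, to a solution $v$ of $(E_a)$. Moreover
\begin{equation}\label{large}
|v(t_n,0)-c_n|\le3\qquad\text{for all $n$.}
\end{equation}
Choose a smooth $\bar u_0$ with $\Delta\bar u_0=v_t(-T)+g(v(-T))$ for $r\le T$, and set $\bar u=\bar u_0+\int_{-T}^tv$. The function $\Box\bar u+g(\bar u_t)$ vanishes at $t=-T$, and its time derivative is zero. Hence $\bar u$ solves the equation in \eqref{P} in $K[-T,0]\setminus\{O\}$.

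We translate $O$ to $(T,x_0)$. When $N>3$ we regard $\bar u$ as independent of the last $N-3$ variables. We extend its Cauchy data from the ball $|x-x_0|\le T$ to functions $u_0,u_1\in C_c^\infty(\Omega)$, and we let $u$ be the corresponding strong solution. Since $(g(u_t)-g(\bar u_t))(u_t-\bar u_t)\ge0$, the energy inequality for $u-\bar u$ gives $u=\bar u$ for $0\le t<T$ and $|x-x_0|\le T-t$. Statement (ii) now follows from \eqref{large}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Apply Theorem~\ref{main}, with $\eps/2$ in place of $\eps$, to $g_0(v)=v^p$ or to $g_0(v)=\frac\eps4\arctan v$. Take for $\mathcal O$ an open subset of $\R\setminus\{0\}$, unbounded on both sides and of measure less than $\eps$. The conclusion follows because $H^{k-1}(\Omega)\subset L^\infty(\Omega)$ for $k>1+N/2$.
\end{proof}

\end{document}
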